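\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,ytableau,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\h}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal A}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\height}{\mathbf{ht}}
\newcommand{\wid}{\mathbf{wd}}
\newcommand{\rem}{\mathbf{rem}}
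\newcommand{\dist}{\mathbf{dist}}
\newcommand{\sort}{\mathbf{sort}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}

\title{Snakes and the Syzygies of Demazure Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kostant's homology theorem, for the parabolic subgroup of $\mathrm{GL}_n(\C)$ fixing a line, to all Demazure modules: the homology has an explicit multiplicity-free filtration by Demazure atoms. We also show that every Demazure module has a resolution of Bernstein--Gelfand--Gelfand type indexed by Ehrhard's special snake tabloids, lifting his expansion of key polynomials into complete flagged homogeneous polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The signs in the Jacobi--Trudi identity have a homological meaning. Kostant \cite{Kos61} computed the homology of an irreducible representation with respect to the nilradical of a parabolic subalgebra, and Bernstein, Gelfand and Gelfand (BGG) resolved the representation by Verma modules \cite{BGG75}. From this Akin \cite{Aki88} and Zelevinsky \cite{Zel87} obtained a resolution of each Schur module by tensor products of symmetric powers. Its terms can be indexed by the special rim hook tabloids of E\u{g}ecio\u{g}lu and Remmel \cite{ER90}.

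For the Borel subgroup $B\subset\mathrm{GL}_n$, Schur modules give way to Demazure modules, whose characters are the key polynomials $\key_\bb$ \cite{Dem74}. Ehrhard \cite{Ehr23} recently found a Jacobi--Trudi formula in this setting. It expands $\key_\bb$ in the complete flagged homogeneous polynomials $\h_\ba$, with rim hooks replaced by diagrams called snakes. His proof is by a sign-reversing involution, and it leaves open whether snakes, like rim hooks, count syzygies.

We show that they do. Our central result, Theorem \ref{thm:ext}, computes the extension groups from a Demazure module to the dual atom modules of $\mathrm{GL}_1\times\mathrm{GL}_{n-1}$. Each special snake contributes one dimension, in degree one less than its height, and nothing else occurs. From this we derive two theorems that hold for every Demazure module in characteristic zero. Theorem \ref{thm:kostant} determines its homology with respect to the nilradical of the stabilizer of a line, by a cancellation-free rule. Theorem \ref{thm:resolution} resolves it by modules with characters $\h_\ba$, one for each special snake tabloid. A BGG resolution follows, as does a bound on the total Lie algebra homology which is independent of the highest weight. These last resolutions need not be minimal, so for the full nilradical of $B$ we obtain the homology only up to cancellations between consecutive degrees.

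The closest earlier work we know is that of Joseph \cite{Jos86}, who studied the homology of Demazure modules with generic highest weight. Two extreme cases of Theorem \ref{thm:kostant} are classical. For irreducible modules it is the instance of Kostant's theorem that underlies the Pieri resolutions of \cite{EFW11,SW11}. At the other extreme it concerns certain Borel-fixed monomial ideals, which are resolved by Eliahou and Kervaire \cite{EK90}. Resolutions of polynomial $B$-modules by the modules we use were studied by Woodcock \cite{Woo94} and by Santana and Yudin \cite{SY12}. Our tools come from the theory of filtrations of $B$-modules due to Polo, Mathieu and van der Kallen \cite{Pol89,Mat89,vdK89}. Related filtrations drive Lam's new rule for Schubert multiplication \cite{Lam26}. A filtration by atoms should not be taken for granted, as tensor products of two Demazure modules can fail to have one \cite{Hod26}.

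Section \ref{sec:flags} collects what we need about Demazure modules and Section \ref{sec:snakes} does the same for snakes. In Section \ref{sec:ext} we compute the extension groups, by bounding their degree from above with a Koszul complex and from below with a transition complex. Sections \ref{sec:kostant} and \ref{sec:resolution} prove the two consequences.

\section{Demazure Modules and Their Flags}\label{sec:flags}

Let $B\subset\mathrm{GL}_n(\C)$ be the group of upper triangular matrices, and let $\nn$ be the Lie algebra spanned by the matrix units $E_{ij}$ with $i<j$. Modules are rational and finite-dimensional unless we say otherwise. Extensions are taken among all rational $B$-modules, so $\Ext^i_B(M,N)$ is the zero weight space of $H^i(\nn,M^*\otimes N)$. If $\C_\bg$ denotes the line of weight $\bg\in\Z^n$, then $\Ext_B^i(M,\C_\bg)$ is dual to the weight space $H_i(\nn,M)_\bg$.

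For $\ba\in\Z^n$ we write $|\ba|$ for the sum of its parts, $\sort(\ba)$ for its weakly decreasing rearrangement, and $\conv(\ba)$ for the convex hull of its rearrangements. We let $\pi_i\ba$ be the result of putting the parts $\ba_i,\ba_{i+1}$ in weakly increasing order. Set
\[
r_\ba(i,k)=|\{j\le i\mid \ba_j\ge k\}|.
\]
In the \newword{Bruhat order}, $\bg\le\ba$ means that $\bg$ is a rearrangement of $\ba$ and $r_\bg\ge r_\ba$ pointwise.

Let $v_\ba$ be a vector of weight $\ba$ in the irreducible $\mathrm{GL}_n$-module of highest weight $\sort(\ba)$. The \newword{Demazure module} and the \newword{atom module} of $\ba$ are
\[
K_\ba=U(\nn)v_\ba\qquad\text{and}\qquad A_\ba=K_\ba\Big/\sum_{\bg<\ba}K_\bg .
\]
Their characters are the key polynomial $\key_\ba$ and the Demazure atom $\atom_\ba$. We also put $K^\vee_\ba=(K_{-\ba})^*$ and $A^\vee_\ba=(A_{-\ba})^*$. A \newword{Demazure flag} is a filtration whose successive quotients are Demazure modules, and an \newword{atom flag} is defined likewise.

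Let $P_i\supset B$ be the minimal parabolic subgroup for the indices $i,i+1$, and let $D_iM=(\ind_B^{P_i}M^*)^*$. The following facts are standard. See \cite{vdK93} for an account of the last three.

\begin{theorem}\label{thm:known}
Let $\ba,\bg,\lambda\in\Z^n$ with $\lambda$ weakly decreasing.
\begin{enumerate}[(a)]
\item \cite{LS90,Kas93} The irreducible module of highest weight $\lambda$ is a direct sum of nonzero subspaces $V[\bg]$, indexed by the rearrangements of $\lambda$, such that $K_\ba=\bigoplus_{\bg\le\ba}V[\bg]$ whenever $\sort(\ba)=\lambda$.
\item \cite{Jos85,Pol89} The annihilator of $v_\ba$ in $U(\nn)$ is the left ideal generated by the powers $E_{ij}^{\max(\ba_j-\ba_i,0)+1}$ for $i<j$.
\item \cite{And85} We have $D_iK_\ba=K_{\pi_i\ba}$, and the higher derived functors of $\ind_B^{P_i}$ vanish on $K_\ba^*$.
\item \cite{Pol89,Mat89} The module $K_\ba\otimes\C_\lambda$ has a Demazure flag.
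\item \cite{vdK89} Both $\Ext^i_B(K_\ba,A^\vee_\bg)$ and $\Ext^i_B(A_\ba,K^\vee_\bg)$ are one-dimensional if $i=0$ and $\ba=\bg$, and are zero otherwise.
\end{enumerate}
\end{theorem}

By (a), every Demazure flag can be refined to an atom flag. By (c), $D_i$ takes a flag with factors $K_\ba$ to a flag with factors $K_{\pi_i\ba}$. We will use (e) through the next lemma, which is the usual formalism of highest weight categories.

\begin{lemma}\label{lem:layers}
Let $(\Delta,\nabla)$ stand for either $(K,A^\vee)$ or $(A,K^\vee)$.
\begin{enumerate}[(i)]
\item If $\Ext^i_B(\Delta_\ba,\C_\bg)\ne0$ then $\ba\in\conv(\bg)$.
\item A bounded complex $C$ of modules with $\Delta$-flags has a finite filtration by subcomplexes whose quotients, the \newword{layers}, have the form $\Delta_\ba\otimes X_\ba$. Here $X_\ba$ is a complex of vector spaces with
\[
H_i(X_\ba)^*\cong\Ext^i_B(C,\nabla_\ba).
\]
The layer of $\ba$ lies below that of $\bg$ whenever $\sort(\ba)$ is lexicographically greater than $\sort(\bg)$.
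\end{enumerate}
\end{lemma}

\begin{proof}
Choose a total order $\prec$ on weights which first compares their sorted rearrangements lexicographically. Among rearrangements of one weight, let it extend Bruhat order if $\Delta=K$, and the reverse of Bruhat order if $\Delta=A$. In both $\Delta_\bg$ and $\nabla_\bg$ the weight $\bg$ occurs once, and all other weights are $\prec\bg$ and lie in $\conv(\bg)$. Moreover $\C_\bg$ is a submodule of $\nabla_\bg$.

Apply Theorem \ref{thm:known}(e) to $0\to\C_\bg\to\nabla_\bg\to\nabla_\bg/\C_\bg\to0$ and induct over the finitely many weights in $\conv(\bg)$. This proves (i). It also shows that for $\bg\preceq\ba$ the group $\Ext^i_B(\Delta_\ba,\C_\bg)$ vanishes, except that it is one-dimensional for $i=0$ and $\bg=\ba$.

Consequently, if all weights of $M$ are $\preceq\ba$, evaluation at the generator identifies $\Hom_B(\Delta_\ba,M)$ with $M_\ba$. We get a natural map $\Delta_\ba\otimes M_\ba\to M$. If $M$ has a $\Delta$-flag, induction on its length shows that this map is injective and that the cokernel has a $\Delta$-flag without factors $\Delta_\ba$. Apply this termwise to $C$, with $\ba$ its largest weight, and repeat with the quotient. This produces the layers. Finally, Theorem \ref{thm:known}(e) shows that $\Hom_B(C,\nabla_\ba)=X_\ba^*$ and that this complex computes $\Ext^i_B(C,\nabla_\ba)$.
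\end{proof}

\section{Special Snakes}\label{sec:snakes}

For $\bb\in\Z^n$ write $\bb'=(\bb_2,\ldots,\bb_n)$. Elements of $\Z^{n-1}$ will always be indexed by $2,\ldots,n$. We write $\ba\subseteq\bb'$ if $\ba_j\le\bb_j$ for all $j$, and $\dist(\ba,\bb')$ for the number of $j$ with $\ba_j\ne\bb_j$.

The \newword{key diagram} $\D(\bb)$ of $\bb\in\N^n$ has a cell $(c,r)$ in column $c$ and row $r$ for each $1\le c\le\bb_r$, with row $1$ at the bottom. Join two cells of a diagram if they are in the same column, or if they have the form $(c,s),(c+1,r)$ with $s\ge r$. The diagram is \newword{weakly connected} if the resulting graph is connected.

\begin{definition}[\cite{Ehr23}]\label{def:snake}
Let $\bb\in\N^n$ with $\bb_1>0$. A \newword{special snake} of $\bb$ with \newword{remainder} $\rem(S)=\ba\in\N^{n-1}$ is a diagram $S=\D(\bb)\setminus\D(0\times\ba)$ such that
\begin{enumerate}
\item $\ba\subseteq\bb'$, and $\ba_i>\ba_j$ with $i<j$ implies $\bb_i>\bb_j$,
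\item $S$ is weakly connected, and
\item if $(c,s),(c+1,s)\in S$, then $(c+1,s)$ is the lowest cell of $S$ in its column.
\end{enumerate}
If $\bb_1=0$, we take the only special snake to be the empty one, with remainder $\bb'$.
\end{definition}

The \newword{height} is $\height(S)=1+\dist(\rem(S),\bb')$, which for nonempty $S$ is the number of rows it meets. By (2) the columns it meets are $1,\ldots,\wid(S)$ for some integer $\wid(S)$, its \newword{width}.

\begin{figure}[ht]
\ytableausetup{centertableaux,boxsize=1em}
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{ytableau}~&~&~\\~&~&~&~\\ *(green)~&*(green)~\end{ytableau}&
\begin{ytableau}~&*(green)~&*(green)~\\~&~&~&~\\ *(green)~&*(green)~\end{ytableau}&
\begin{ytableau}~&~&~\\~&*(green)~&*(green)~&*(green)~\\ *(green)~&*(green)~\end{ytableau}&
\begin{ytableau}~&*(green)~&*(green)~\\~&~&~&*(green)~\\ *(green)~&*(green)~\end{ytableau}&
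\begin{ytableau}~&~&*(green)~\\~&*(green)~&*(green)~&*(green)~\\ *(green)~&*(green)~\end{ytableau}\\[2em]
(4,3)&(4,1)&(1,3)&(3,1)&(1,2)
\end{array}
\]
\caption{\label{fig:snakes}The special snakes of $(2,4,3)$ and their remainders.}
\end{figure}

A \newword{special snake tabloid} $U=(S_1,\ldots,S_n)$ of shape $\bb$ consists of a special snake $S_1$ of $\bb$ followed by a special snake tabloid of shape $\rem(S_1)$. Its \newword{weight} and \newword{degree} are
\[
\wt(U)=(|S_1|,\ldots,|S_n|),\qquad \deg(U)=\sum_i(\height(S_i)-1).
\]
Recall that $\h_\ba=\prod_ih_{\ba_i}(x_1,\ldots,x_i)$.

\begin{theorem}[{\cite[Section 7]{Ehr23}}]\label{thm:ehrhard}
For $\bb\in\N^n$ we have
\[
\key_\bb=\sum_U(-1)^{\deg(U)}\h_{\wt(U)}=\sum_S(-1)^{\height(S)-1}x_1^{|S|}\key_{0\times\rem(S)},
\]
where $U$ ranges over the special snake tabloids of shape $\bb$ and $S$ over the special snakes of $\bb$.
\end{theorem}

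The second sum comes from the first by grouping tabloids according to $S_1$. We need two more facts about snakes.

\begin{lemma}\label{lem:width}
If $\rem(S)$ is weakly increasing then $\height(S)-1=|S|-\wid(S)$.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. The right side counts the cells of $S$ that are not lowest in their column. By (3) each such cell is the leftmost cell of $S$ in some row $r\ge2$. Conversely, suppose that the leftmost cell $(k,r)$ of a row $r\ge2$ is lowest in its column. Then $k>\bb_1\ge1$, so by (2) some cell $(k-1,s)$ of $S$ is joined to column $k$. This forces $s\ge r$, and in fact $s>r$. But then $\rem(S)_s\le k-2<\rem(S)_r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $(2n)^{n-1}$ special snakes of any $\bb\in\N^n$.
\end{lemma}

\begin{proof}
We show that each part of $\ba=\rem(S)$ equals $\bb_s$ or $\bb_s-1$ for some $s$. This is clear for $\ba_j$ if $S$ has at most one cell in row $j$. Otherwise $(k,j),(k+1,j)\in S$ for $k=\ba_j+1$, and $k\ge\bb_1$ by (3). If $k=\bb_1$ we are done. If $k>\bb_1$, then $S$ has a cell $(k-1,s)$ with $s\ne j$. By (3), rows $s$ and $j$ of $S$ cannot both meet both of the columns $k$ and $k+1$. Hence $\bb_s\in\{k-1,k\}$.
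\end{proof}

\section{Snakes as Extensions}\label{sec:ext}

Let $\uu\subset\nn$ be the abelian ideal spanned by $E_{12},\ldots,E_{1n}$, and let $B'\subset\mathrm{GL}_{n-1}$ be the Borel subgroup on the indices $2,\ldots,n$. For a $B'$-module $N$ and an integer $d$, we write $\C_d\boxtimes N$ for the $B$-module on which $\uu$ acts by zero and the first diagonal entry acts by its $d$th power. Given $\bb\in\Z^n$ and $\ba\in\Z^{n-1}$, define
\[
\EE^i(\bb,\ba)=\Ext^i_B(K_\bb,\C_d\boxtimes A^\vee_\ba),\qquad d=|\bb|-|\ba|.
\]
For any other value of $d$ the scalar matrices force this group to vanish.

\begin{theorem}\label{thm:ext}
Let $\bb\in\N^n$ and $\ba\in\N^{n-1}$. Then $\EE^i(\bb,\ba)$ is one-dimensional if $\ba$ is the remainder of a special snake of $\bb$ of height $i+1$, and is zero otherwise.
\end{theorem}

The main point is that these groups live in the single degree $\dist(\ba,\bb')$. We begin with the upper bound.

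Let $C(\bb)=\bigwedge^\bullet\uu\otimes K_\bb$ be the Koszul complex, whose homology is $H_\bullet(\uu,K_\bb)$. As a complex of $B'$-modules it is the direct sum of the pieces $C(\bb)^d$ on which weights have first part $d$. Since $\nn$ is the semidirect product of $\uu$ with the nilradical for $B'$, the Chevalley--Eilenberg complex gives
\begin{equation}\label{eq:HS}
\Ext^i_B(K_\bb,\C_d\boxtimes N)\cong\Ext^i_{B'}(C(\bb)^d,N)
\end{equation}
for every $B'$-module $N$. For $p\ge2$ the functor $D_p$ commutes with restriction to $B'$ and with $N\mapsto\C_d\boxtimes N$. It also satisfies the tensor identity $D_p(W\otimes M)=W\otimes D_pM$ for any $P_p$-module $W$.

\begin{lemma}\label{lem:upper}
For $\bb\in\Z^n$, the $B'$-module $\bigwedge^i\uu\otimes K_\bb$ has a Demazure flag, and each of its factors $K_\ba$ satisfies
\begin{equation}\label{eq:upper}
\ba\subseteq\bb'\qquad\text{and}\qquad i\le\dist(\ba,\bb').
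\end{equation}
In particular \eqref{eq:upper} holds whenever $\EE^i(\bb,\ba)\ne0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(d), $K_\bb\otimes\C_{(m,0,\ldots,0)}$ has a Demazure flag for $m\ge0$. When $m$ is large, each factor $K_\bg$ has $\bg_1$ as its largest part and so equals $\C_{\bg_1}\boxtimes K_{\bg'}$. Thus $K_\bb$ has a Demazure flag over $B'$. Next, $\bigwedge^i\uu$ is zero or an irreducible $\mathrm{GL}_{n-1}$-module, so $\bigwedge^i\uu\otimes\C_\lambda$ has a Demazure flag for weakly decreasing $\lambda\in\Z^{n-1}$. Applying the functors $D_p$ gives a flag on $\bigwedge^i\uu\otimes K_{\bg'}$ for every $\bg'$. This proves the first assertion. The factors do not depend on the flag, because key polynomials are linearly independent.

Suppose $\bb'$ is weakly decreasing. Then $K_\bb=\Sym(\uu)v_\bb$, so every $B'$-weight of $\bigwedge^i\uu\otimes K_\bb$ is obtained from $\bb'$ by lowering at least $i$ different parts and raising none. The index of any factor is such a weight, and \eqref{eq:upper} follows.

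It remains to pass from $\bb$ to $\pi_p\bb$ when $p\ge2$ and $\bb_p>\bb_{p+1}$. Applying $D_p$ replaces each factor $K_\ba$ by $K_{\pi_p\ba}$. If $\ba_p\ge\ba_{p+1}$, the same two parts are exchanged in $\ba$ and in $\bb$, which preserves \eqref{eq:upper}. Otherwise
\[
\ba_p<\ba_{p+1}\le\bb_{p+1}<\bb_p,
\]
so $\pi_p\ba=\ba$ is strictly smaller than $\pi_p\bb$ in both positions. Again \eqref{eq:upper} is preserved.

By \eqref{eq:HS} and Theorem \ref{thm:known}(e), $\EE^\bullet(\bb,\ba)$ is the cohomology of $\Hom_{B'}(C(\bb)^d,A_\ba^\vee)$. Its $i$th term vanishes unless $K_\ba$ is a factor of $\bigwedge^i\uu\otimes K_\bb$.
\end{proof}

For the opposite bound we shorten the first row one cell at a time. Fix $\bb\in\Z^n$. Call an index $j\ge2$ a \newword{record} if $\bb_j\ge\bb_1$ and there is no $2\le i<j$ with $\bb_1\le\bb_i\le\bb_j$. The parts of $\bb$ at its records strictly decrease. Put $\be^\emptyset=(\bb_1-1)\times\bb'$. For a nonempty set of records $T=\{j_1<\cdots<j_m\}$, let $\be^T$ be the rearrangement of $\be^\emptyset$ with
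\[
(\be^T_1,\be^T_{j_1},\ldots,\be^T_{j_{m-1}},\be^T_{j_m})=(\bb_{j_1},\bb_{j_2},\ldots,\bb_{j_m},\bb_1-1)
\]
and all other parts unchanged. Write $x_1M$ for $\C_{(1,0,\ldots,0)}\otimes M$. The next statement is a module version of the transition formulas for key polynomials found in Lascoux's notes \cite{Las13}.

\begin{proposition}\label{prop:transition}
There is an exact sequence of $B$-modules
\[
\cdots\to\bigoplus_{|T|=2}x_1K_{\be^T}\to\bigoplus_{|T|=1}x_1K_{\be^T}\to x_1K_{\be^\emptyset}\to K_\bb\to0,
\]
where $T$ ranges over sets of records.
\end{proposition}

\begin{proof}
Write $\be=\be^\emptyset$, and let $t_j\be$ be obtained from $\be$ by exchanging parts $1$ and $j$. Compare the presentations of $x_1K_\be$ and $K_\bb$ in Theorem \ref{thm:known}(b). The second is obtained from the first by imposing $E_{1j}^{\be_j-\be_1}v_\be=0$ for each $j\geq 2$ with $\bb_j\ge\bb_1$. That vector is a nonzero multiple of $v_{t_j\be}$, so
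\[
K_\bb\cong x_1\Big(K_\be\Big/\sum_{j\ge 2,\ \bb_j\ge\bb_1}K_{t_j\be}\Big).
\]

The function $r_{t_j\be}-r_\be$ is the indicator of the rectangle
\[
R_j=\{(i,k)\mid 1\le i<j,\ \bb_1\le k\le\bb_j\}.
\]
If $j$ is not a record, then $R_j$ contains the rectangle of a record, and $K_{t_j\be}$ may be dropped from the sum. Now let $T=\{j_1<\cdots<j_m\}$ be a set of records, and put $j_0=1$. For $j_{s-1}\le i<j_s$, the multiset of the first $i$ parts of $\be^T$ is that of $\be$ with one $\bb_1-1$ replaced by $\bb_{j_s}$. For $i\ge j_m$ the two multisets agree. Since the $\bb_{j_s}$ decrease, $r_{\be^T}-r_\be$ is the indicator of $\bigcup_{j\in T}R_j$.

Thus for $\bg\le\be$ we have $\bg\le\be^T$ if and only if $T$ is contained in the set $J(\bg)$ of records $j$ with $\bg\le t_j\be$. Form the complex with terms $\bigoplus_{|T|=m}K_{\be^T}$ whose differential is the alternating sum of inclusions. By Theorem \ref{thm:known}(a) it is the direct sum, over $\bg\le\be$, of $V[\bg]$ tensored with the augmented chain complex of the simplex on $J(\bg)$. That summand is exact unless $J(\bg)=\emptyset$. So the only homology is the quotient displayed above, in degree zero.
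\end{proof}

\begin{lemma}\label{lem:short}
Let $\bb\in\Z^n$ and $\ba\in\Z^{n-1}$ with $\bb_1\le\min(\ba)$. Then $\EE^i(\bb,\ba)$ is one-dimensional if $i=0$ and $\ba=\bb'$, and is zero otherwise.
\end{lemma}

\begin{proof}
For $T\ne\emptyset$ the vector $(\be^T)'$ has a part $\bb_1-1<\min(\ba)$, so $\EE^\bullet(\be^T,\ba)=0$ by Lemma \ref{lem:upper}. Proposition \ref{prop:transition} then gives $\EE^i(\bb,\ba)\cong\EE^i(\be^\emptyset,\ba)$. We may therefore take $\bb_1$ as negative as we like.

Let $k=|\bb'|-|\ba|$. By Theorem \ref{thm:known}(b), $K_\bb$ is a quotient of $\Sym(\uu)\otimes K_{\bb'}$ by relations of degree greater than $\min(\bb')-\bb_1$ in $\uu$. So we may assume that the two modules agree in degrees at most $k$. Then $C(\bb)^{\bb_1+k}$ is the degree $k$ part of the Koszul complex of a free module. It is exact for $k\ne0$ and equals $K_{\bb'}$ for $k=0$. Now apply \eqref{eq:HS} and Theorem \ref{thm:known}(e).
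\end{proof}

\begin{lemma}\label{lem:lower}
Let $\bb\in\Z^n$ and $\ba\in\Z^{n-1}$. If $\EE^i(\bb,\ba)\ne0$ then $i\ge\dist(\ba,\bb')$.
\end{lemma}

\begin{proof}
Fix $\ba$ and induct first on $|\bb'|$ and then on $\bb_1$. Lemma \ref{lem:upper} covers the case $|\bb'|<|\ba|$, and Lemma \ref{lem:short} covers the case $\bb_1\le\min(\ba)$.

If $\EE^i(\bb,\ba)\ne0$, then Proposition \ref{prop:transition} provides a set $T$ with $\EE^{i-|T|}(\be^T,\ba)\ne0$. The inductive hypothesis applies to $\be^T$: for $T=\emptyset$ only the first part has decreased, and otherwise $|(\be^T)'|<|\bb'|$. Since $(\be^T)'$ differs from $\bb'$ only at the positions in $T$,
\[
i\ge|T|+\dist(\ba,(\be^T)')\ge\dist(\ba,\bb').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $\EE^i(\bb,\ba)$ vanishes unless $i=\dist(\ba,\bb')$. It remains to compute the Euler characteristic
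\[
\chi(M)=\sum_i(-1)^i\dim\Ext^i_B(M,\C_d\boxtimes A^\vee_\ba)
\]
at $M=K_\bb$. Being additive, $\chi$ is a linear function of the character of $M$. For a special snake $S$ of $\bb$, Lemma \ref{lem:short} applies to $0\times\rem(S)$ because $\ba\in\N^{n-1}$. It shows that $\chi$ takes the value $1$ on $x_1^{|S|}\key_{0\times\rem(S)}$ if $\rem(S)=\ba$, and $0$ otherwise. By Theorem \ref{thm:ehrhard}, $\chi(K_\bb)$ is $(-1)^{\dist(\ba,\bb')}$ if $\ba$ is the remainder of a special snake, and is zero if not.
\end{proof}

\section{A Kostant Theorem}\label{sec:kostant}

We now compute $H_\bullet(\uu,K_\bb)$. Equivalently, we find the terms $\Sym(\uu)\otimes H_j(\uu,K_\bb)$ of the minimal free resolution of $K_\bb$ over the polynomial ring $\Sym(\uu)$. Tensoring with a power of the determinant lets us assume that all parts of $\bb$ are positive.

Given $\ba\in\N^{n-1}$, sort it into weakly increasing order while carrying $\bb$ along. That is, as long as $\ba_p>\ba_{p+1}$ for some $p$, take the least such $p$ and replace $(\bb,\ba)$ by $(\pi_p\bb,\pi_p\ba)$. Denote the final pair by $(\bb^{\ba},\ba^\uparrow)$.

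\begin{definition}
We say $\ba$ is \newword{$j$-admissible} for $\bb$ if $\ba^\uparrow$ is the remainder of a special snake of $\bb^\ba$ of height $j+1$.
\end{definition}

\begin{theorem}\label{thm:kostant}
Let $\bb$ have positive parts. Then $H_j(\uu,K_\bb)$ has a filtration whose successive quotients are the modules
\[
\C_{|\bb|-|\ba|}\boxtimes A_\ba,
\]
one for each $j$-admissible $\ba$. In particular its character is $\sum_\ba x_1^{|\bb|-|\ba|}\atom_\ba(x_2,\ldots,x_n)$, summed over the same set.
\end{theorem}

If $\bb$ is weakly increasing then $K_\bb$ is irreducible and $\bb^\ba=\bb$. The special snakes are rim hooks, one of each height. The $j$-admissible vectors are thus all the rearrangements of one partition, their atoms sum to a Schur polynomial, and we recover Kostant's theorem for $\uu$. If instead $\bb'$ is weakly decreasing, Theorem \ref{thm:known}(b) shows that $K_\bb$ is the quotient of $\Sym(\uu)$ by the Borel-fixed ideal
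\[
\sum_{r\ge2}(E_{1r},\ldots,E_{1n})^{\max(\bb_r-\bb_1,0)+1}.
\]
The theorem then organizes the Eliahou--Kervaire resolution into atoms.

For example, take $\bb=(2,4,3)$ as in Figure \ref{fig:snakes}. The ideal is $(E_{13}^2,E_{12}^2E_{13},E_{12}^3)$, and the characters of $H_0,H_1,H_2$ are
\begin{equation}\label{eq:example}
x_1^2\atom_{43},\qquad x_1^4\atom_{41}+x_1^5\atom_{13},\qquad x_1^6(\atom_{12}+\atom_{21}).
\end{equation}
The remainder $(3,1)$ is not admissible. It sorts to the pair $((2,3,4),(1,3))$, whose diagram is not weakly connected.

\begin{lemma}\label{lem:sort}
For $d=|\bb|-|\ba|$ we have $\Ext^i_B(K_\bb,\C_d\boxtimes K_\ba^\vee)\cong\EE^i(\bb^\ba,\ba^\uparrow)$.
\end{lemma}

\begin{proof}
Suppose $\ba_p>\ba_{p+1}$ and put $N=\C_{-d}\boxtimes K_{-\pi_p\ba}$, so that $D_pN=\C_{-d}\boxtimes K_{-\ba}$. Frobenius reciprocity, the tensor identity and Theorem \ref{thm:known}(c) give
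\[
H^i(B,K_\bb^*\otimes(D_pN)^*)\cong H^i(P_p,(D_pK_\bb)^*\otimes(D_pN)^*)\cong H^i(B,K_{\pi_p\bb}^*\otimes N^*).
\]
So the left side of the lemma is unchanged by each step of the sorting procedure. At the end $-\ba^\uparrow$ is weakly decreasing, whence $K^\vee_{\ba^\uparrow}=\C_{\ba^\uparrow}=A^\vee_{\ba^\uparrow}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kostant}]
Fix $d$. By Lemma \ref{lem:upper} the terms of $C(\bb)^d$ have Demazure flags, hence atom flags. Their weights lie in $\N^{n-1}$, since the weights of $K_\bb$ have positive parts. Filter $C(\bb)^d$ by the layers $A_\ba\otimes X_\ba$ of Lemma \ref{lem:layers}. By \eqref{eq:HS}, Lemma \ref{lem:sort} and Theorem \ref{thm:ext}, the layer of $\ba$ is exact unless $\ba$ is $j$-admissible for some $j$. In that case its homology is one copy of $A_\ba$ in degree $j$. We must show that these copies do not cancel each other.

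Let $\ba$ and $\bg$ be admissible in degrees $j>j'$, with corresponding snakes $S$ and $S'$. Both snakes have $d$ cells and weakly increasing remainder. By Lemma \ref{lem:width},
\[
\wid(S)=d-j<d-j'=\wid(S').
\]
For $k\ge1$, the number of parts of $\ba$ that are at least $k$ is the corresponding number for $\bb$, less the number of cells of $S$ in column $k$. The same holds for $\bg$ and $S'$. Hence $\ba$ and $\bg$ have the same multiset of parts greater than $\wid(S')$, while $\ba$ has more parts equal to $\wid(S')$. So $\sort(\ba)$ is lexicographically greater than $\sort(\bg)$, and the layer of $\ba$ lies below that of $\bg$.

Thus whenever a layer has homology in degree $j$, the subcomplex beneath it has homology only in degrees at least $j$. The connecting homomorphism lands in degree $j-1$ and so is zero. All the long exact sequences break into short ones, which gives the filtration.
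\end{proof}

\section{The Snake Resolution}\label{sec:resolution}

Let $\C^i\subset\C^n$ be the span of the first $i$ basis vectors. For $\ba\in\N^n$ the $B$-module
\[
\HH_\ba=\Sym^{\ba_1}(\C^1)\otimes\Sym^{\ba_2}(\C^2)\otimes\cdots\otimes\Sym^{\ba_n}(\C^n)
\]
has character $\h_\ba$. Call a $B$-module \newword{polynomial} if its weights lie in $\N^n$.

\begin{theorem}\label{thm:resolution}
For every $\bb\in\N^n$ there is a finite exact sequence of $B$-modules
\[
\cdots\to F_2\to F_1\to F_0\to K_\bb\to0,\qquad F_i=\bigoplus_{\deg(U)=i}\HH_{\wt(U)},
\]
where $U$ ranges over the special snake tabloids of shape $\bb$. It is a projective resolution in the category of polynomial $B$-modules.
\end{theorem}

Taking characters returns Theorem \ref{thm:ehrhard}. The resolution is minimal whenever that formula is cancellation-free, which by \cite{Ehr23} includes all Schur modules. For $\bb=(2,4,3)$ its terms are
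\begin{align*}
F_0&=\HH_{243},&F_1&=\HH_{252}\oplus\HH_{441}\oplus\HH_{513},\\
F_2&=\HH_{450}\oplus\HH_{531}\oplus\HH_{540}\oplus\HH_{612},&F_3&=\HH_{540}\oplus\HH_{630},
\end{align*}
and indeed $50-71+35-9=5=\dim K_{243}$. This one is not minimal. By \eqref{eq:example}, the summands of the minimal resolution with first part $5$ come from the minimal resolution $0\to\HH_{31}\to\HH_{13}\to A_{13}\to0$, so the two copies of $\HH_{540}$ split off.

The following lemma is known in the language of Borel--Schur algebras \cite{Woo94}. We include a short proof.

\begin{lemma}\label{lem:projective}
The $\HH_\ba$ are the indecomposable projective polynomial $B$-modules. The multiplicity of $\HH_\bg$ in the $i$th term of the minimal projective resolution of a polynomial module $M$ is $\dim\Ext^i_B(M,\C_\bg)$.
\end{lemma}

\begin{proof}
We claim that for $\ba,\bg\in\N^n$ the group $\Ext^i_B(\HH_\ba,\C_\bg)$ is one-dimensional if $i=0$ and $\ba=\bg$, and is zero otherwise. The abelian ideal $\mathfrak v\subset\nn$ spanned by the $E_{jn}$ acts only on the last tensor factor of $\HH_\ba$. That factor is $\Sym(\mathfrak v)$ truncated above degree $\ba_n$. The part of $\bigwedge^\bullet\mathfrak v\otimes\HH_\ba$ whose weights end in $\bg_n$ has total degree $\ba_n-\bg_n\le\ba_n$ in $\mathfrak v$, so it does not see the truncation. It is therefore exact unless $\bg_n=\ba_n$, when it equals $\HH_{(\ba_1,\ldots,\ba_{n-1})}$. The claim follows by induction on $n$, using the analogue of \eqref{eq:HS} for $\mathfrak v$.

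The $\C_\bg$ with $\bg\in\N^n$ are the simple polynomial modules. So $\HH_\ba$ is the projective cover of $\C_\ba$, and resolutions by sums of these modules compute $\Ext^i_B(-,\C_\bg)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
Define
\[
\beta_\bb(x;t)=\sum_{\bg\in\N^n}\sum_i\dim\Ext^i_B(K_\bb,\C_\bg)\,t^ix^\bg .
\]
Write $f\lesssim f'$ if $f'-f$ is $(1+t)$ times a polynomial with nonnegative integer coefficients. This relation is transitive and is preserved by sums and by multiplication by monomials. In a long exact sequence, the Poincar\'e polynomial of the middle terms is $\lesssim$ the sum of the other two.

By \eqref{eq:HS}, $\Ext^i_B(K_\bb,\C_\bg)=\Ext^i_{B'}(C(\bb)^{\bg_1},\C_{\bg'})$. Using Lemmas \ref{lem:upper} and \ref{lem:layers}, filter $C(\bb)^{\bg_1}$ by layers $K_\ba\otimes X_\ba$. By Lemma \ref{lem:layers}(i), only those with $\ba\in\N^{n-1}$ contribute. By Theorem \ref{thm:ext}, such an $X_\ba$ is exact unless $\ba=\rem(S)$ for a special snake $S$, and then it has one-dimensional homology in degree $\height(S)-1$. Therefore
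\[
\beta_\bb(x;t)\lesssim\sum_St^{\height(S)-1}x_1^{|S|}\beta_{\rem(S)}(x_2,\ldots,x_n;t).
\]
The case $n=1$ being trivial, induction on $n$ gives
\[
\sum_Ut^{\deg(U)}x^{\wt(U)}=\beta_\bb(x;t)+(1+t)R(x;t),
\]
where $R$ has nonnegative integer coefficients. By Lemma \ref{lem:projective}, $\beta_\bb$ lists the summands of the minimal projective resolution of $K_\bb$. For each monomial $t^ix^\bg$ of $R$, counted with multiplicity, add the identity complex $\HH_\bg\to\HH_\bg$ in degrees $i+1$ and $i$. The result has the required terms.
\end{proof}

Finally we remove the restriction to polynomial weights. Let $Z_\bg=U(\nn)\otimes\C_\bg$. This infinite-dimensional module is the Verma module of lowest weight $\bg$, restricted to the Lie algebra of $B$.

\begin{corollary}\label{cor:bgg}
Let $\bb\in\Z^n$, and choose a constant vector $\mathbf m$ such that all parts of $\bb+\mathbf m$ are at least $n-1$. Then $K_\bb$ has a resolution with $i$th term
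\[
\bigoplus_{\deg(U)=i}Z_{\wt(U)-\mathbf m},
\]
summed over the special snake tabloids of shape $\bb+\mathbf m$. In particular
\[
\sum_i\dim H_i(\nn,K_\bb)\le(2n)^{\binom n2}
\]
for every $\bb$.
\end{corollary}

\begin{proof}
Tensoring with a power of the determinant, we may assume $\mathbf m=0$. All weights of $\bigwedge^\bullet\nn\otimes K_\bb$ then lie in $\N^n$, so $\beta_\bb$ is the graded character of the whole of $H_\bullet(\nn,K_\bb)$. The minimal weight-graded free resolution of $K_\bb$ over $U(\nn)$ has $i$th term $U(\nn)\otimes H_i(\nn,K_\bb)$. Add identity complexes $Z_\bg\to Z_\bg$ as in the previous proof. By Lemma \ref{lem:count}, the number of tabloids is at most $\prod_{k=1}^n(2k)^{k-1}\le(2n)^{\binom n2}$.
\end{proof}

\end{document}
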